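\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite,times}
\usepackage[margin=1in,a4paper,includeheadfoot]{geometry}
\usepackage[small]{titlesec}

\numberwithin{equation}{section}

\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\asc}{\operatorname{asc}}
\newcommand{\con}{\operatorname{con}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\dd}{\mathrm{d}}

\titlelabel{\thetitle.\ \;}

\begin{document}

\begin{center}
\Large\textbf{On the positivity of the Bazhanov--Mangazeev\\
and three-colour polynomials}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The eight-vertex model at $\eta=\pi/3$ and the three-colour model with
domain wall boundary conditions give rise to polynomials $s_n$,
$\bar s_n$, $p_n$, $q_n$ and $R_n$ which deform the enumerations of
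alternating sign matrices. Their coefficients were conjectured to be
positive by Bazhanov and Mangazeev and by Rosengren. We prove this for
all $n\ge1$, by expressing the five families through staircase arrays of
integers counted by their ascents. The derivation includes an explicit
solution of the corresponding T-Q equation. As a consequence, $s_n$ is
the Hilbert series of the PBW graded $\mathfrak{sl}_n$-module of highest
weight $\rho$.
\end{abstract}

\section{Introduction}

An alternating sign matrix (ASM) is a square matrix with entries
$0,\pm1$ whose nonzero entries alternate in sign and add up to $1$ along
each row and each column. The product formula for the number
$A(n)=1,2,7,42,\dots$ of $n\times n$ ASMs was conjectured in
\cite{MRR-83} and proved in \cite{Z-96,Ku-96}. Stroganov
\cite{S-01,S-02,S-03} found that the refined enumerations of ASMs are
governed by the equation
\begin{equation}\label{TQ}
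F(u)+F(u+2\pi/3)+F(u+4\pi/3)=0,
\end{equation}
which is Baxter's T-Q equation for the XXZ chain of odd length at
$\Delta=-1/2$. One trigonometric solution describes the ordinary
enumeration. A second one describes the $3$-enumeration, and was made
explicit by Colomo and Pronko \cite{CP-05}.

The same equation, with theta functions in place of trigonometric ones,
describes the eight-vertex model with crossing parameter $\eta=\pi/3$ on
$2n+1$ sites \cite{S-01}. Bazhanov and Mangazeev \cite{BM-05,BM-06}
encoded its solution in a polynomial
\begin{equation}\label{Pn}
P_n(x,z)=s_n(z)\,x^n+\dots+\bar s_n(z),
\end{equation}
where $z$ parametrizes the elliptic modulus. Two further families,
$p_n(y)$ and $q_n(y)$, occur as factors of the polynomials $s_n(y^2)$ and
in the ground state of the XYZ chain \cite{MB-10,RS-10,ZJ-13,BH-21}.
A fifth family, which we call $R_n(\zeta)$, was introduced by Rosengren
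\cite{R-11}, who denotes it $p_n$. It gives the enumeration of ASMs,
viewed as three-colourings of a square grid, with arbitrary weights for
the colours. The definitions are recalled in Section~2, and the first
values are
\begin{align*}
&s_2=1+z,\qquad s_3=1+3z+4z^2,\qquad s_4=1+6z+18z^2+30z^3+9z^4,\\
&\bar s_1=3,\qquad \bar s_2=10,\qquad \bar s_3=35+21z,\\
&p_1=1+y+2y^2,\qquad p_2=1+2y+7y^2+10y^3+21y^4+12y^5+11y^6,\\
&q_1=1+3y^2,\qquad q_2=1+8y^2+29y^4+26y^6,\\
&R_1=1+3\zeta,\qquad R_2=1+7\zeta+15\zeta^2+5\zeta^3.
\end{align*}
ASM numbers reappear in the trigonometric limits. For example, the
leading coefficients $3,26,646,\dots$ of $q_n$ count vertically symmetric
ASMs.

It was conjectured that all these polynomials have positive coefficients
\cite{BM-05,MB-10,R-11}, which raised the question of what the
coefficients count. Zinn-Justin \cite{ZJ-13} and Rosengren \cite{R-15}
obtained determinant formulae and bilinear recurrences, and the
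polynomials are known to be tau functions of the Painlev\'e VI equation
\cite{R-15}. These formulae involve signs. The closest result on
positivity that we know is due to Hietala \cite{H-20,H-22}, who related
$q_n$ and $p_n$ to three-colourings with a reflecting end and deduced,
in particular, that the shifted polynomial $q_n(y+1)$ has positive
coefficients.

Here we answer the question for all five families. A \emph{staircase
array} of size $n$ and offset $d$ is a collection of integers $T_{k,h}$,
where $k,h\ge1$ and $k+h\le n+1$, which weakly increase in the row index
$k$ and in the column index $h$, and satisfy $0\le T_{k,h}\le k+d$. We
append to the $k$-th row its bound, $T_{k,n+2-k}:=k+d$. A position
$(k,h)$ with $k+h\le n+1$ is an \emph{ascent} if $T_{k,h}<T_{k,h+1}$. Let
$\asc(T)$ be the number of ascents, and $\asc_1(T)$ the number of those
with $h=1$.

We denote by $\T_n$ the set of arrays of size $n$ and offset $0$, and put
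\begin{equation}\label{defC}
C_n(z,\tau)=\sum_{T\in\T_n}z^{\asc(T)-\asc_1(T)}\,\tau^{\asc_1(T)}
=:\sum_{j=0}^n c_{n,j}(z)\,\tau^j.
\end{equation}
We denote by $\T_n^p$ and $\T_n^q$ the sets of arrays of size $n$, and
of offset $n$ and $n+1$ respectively, such that $T_{1,h}\ge h-1$ for
$h=1,\dots,n$. A \emph{contact} is an $h$ for which equality holds, and
$\con(T)$ is the number of contacts.

\begin{theorem}[Main result]
For every $n\ge1$,
\begin{gather}
s_{n+1}(z)=\sum_{T\in\T_n}z^{\asc(T)},\qquad
\bar s_n(z)=(2n+1)\,c_{n,n}(z),\label{main-s}\\
p_n(y)=\sum_{T\in\T_n^p}y^{2\asc(T)}\,(1+y^{-1})^{\con(T)},\qquad
q_n(y)=\sum_{T\in\T_n^q}y^{2\asc(T)},\label{main-pq}
\end{gather}
and, with $\delta_n=\lfloor n^2/4\rfloor$,
\begin{equation}\label{main-R}
R_n(\zeta)=\Bigl(1+\frac\zeta2\Bigr)^{\delta_n}(1+2\zeta)^{\delta_{n+1}}\,
C_n\biggl(\frac{\zeta}{(\zeta+2)(2\zeta+1)},\frac{\zeta}{2\zeta+1}\biggr).
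\end{equation}
All coefficients of $s_n$, $\bar s_n$, $p_n$, $q_n$ and $R_n$, from the
constant term to the leading one, are positive.
\end{theorem}

As an illustration, the first row of an array in $\T_2$ is $(1,1)$,
$(0,1)$ or $(0,0)$. Summing over the remaining entry we get
\[
C_2(z,\tau)=(1+\tau)+\tau(1+2\tau)+z(1+2\tau),
\]
which reproduces $s_3$, $\bar s_2$ and $R_2$.

The polynomial $C_n$ in fact determines the whole of $P_n(x,z)$, through
the integral formula \eqref{integral} below. The conjecture of
\cite{BM-05} asserts positivity also for the intermediate powers of $x$ in
\eqref{Pn}. That part is not proved here, and we do not treat general
components of the XYZ ground state.

Section~2 contains the definitions. In Section~3 we write the generating
functions of the arrays as determinants. In Section~4 we use one of these
determinants to solve the T-Q equation, which gives \eqref{main-s}.
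In Section~5 we prove the rest of the Theorem and give an application to
representations of $\mathfrak{sl}_n$.

\section{Preliminaries}

We first recall the setting of \cite{BM-05}. Let
$\vartheta_j=\theta_j(u/2\,|\,\nu)$ be the Jacobi theta functions of nome
$\nu$, and let
\begin{equation}
x(u)=\gamma\,\frac{\vartheta_3^2}{\vartheta_4^2},\qquad
\gamma=-\frac{\theta_1(\pi/3\,|\,\nu)^2}{\theta_2(\pi/3\,|\,\nu)^2},\qquad
z=\gamma^{-2}.
\end{equation}
One looks for a solution of \eqref{TQ} of the form
$\theta_1(u\,|\,\nu^2)^{2n+1}\,\vartheta_3\vartheta_4^{2n}\,P(x)$, where
$P$ is a polynomial of degree at most $n$.

This problem has an algebraic form. The function $x(u)$ is an even
elliptic function of order two, with real period $2\pi$. If $u_\infty$ is
its double pole, then $x(u_\infty\pm2\pi/3)=1$, and also
$x(u+\pi)=1/(zx(u))$. Put
\begin{equation}
X(x)=\frac{x(1-zx)^2}{z(x-1)^2},\qquad
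D(x)=(1-z)^2x+4z(1-x)(1-zx).
\end{equation}
Comparison of zeros and poles shows that $x(u)x(u+2\pi/3)x(u+4\pi/3)$ is
a constant multiple of $X(x(u))$. Its three factors are therefore the
three points $x_1,x_2,x_3$ of a fibre of $X$. The last two coincide
exactly when $u$ is a half-period. Computing the discriminant, see
\eqref{disc} below, one finds that $x'(u)^2$ is a constant multiple of
$xD(x)$, the zeros of $D$ being $x(0)$ and $x(\pi)$.

Up to constant factors we have
$\theta_1(u\,|\,\nu^2)=\vartheta_1\vartheta_2$,
$D=\vartheta_1^2\vartheta_2^2/\vartheta_4^4$ and
$x'=\vartheta_1\vartheta_2\vartheta_3/\vartheta_4^3$. The function
$\vartheta_4^3\,(x-1)$ has period $2\pi/3$. Dividing by its $(2n+1)$-th
power, we may take in \eqref{TQ} the odd elliptic function
\begin{equation}\label{Fell}
F(u)=x'(u)\,\frac{D(x)^nP(x)}{(x-1)^{2n+1}}.
\end{equation}
Equation \eqref{TQ} then says that
\begin{equation}\label{TQalg}
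\sum_{i=1}^3\frac{D(x_i)^nP(x_i)}{(x_i-1)^{2n+1}X'(x_i)}=0
\end{equation}
for every generic fibre $\{x_1,x_2,x_3\}$ of $X$.

We call $z\in\mathbb{C}$ \emph{regular} if $z\ne0,1,1/9$. Every regular
$z$ arises from some nome. Indeed, for such $z$ the cubic curve
\[
Y^2=xD(x)=4z^2(x-1)^3+\bigl((1-3z)x+2z\bigr)^2
\]
is smooth, with a point of order two at $x=0$ and points of order three
at $x=1$.

\begin{lemma}\label{lem-unique}
For regular $z$, the solutions of \eqref{TQalg} of degree at most $n$ form
a space of dimension at most one.
\end{lemma}

\begin{proof}
Write $\omega=2\pi/3$. The function \eqref{Fell} has poles only at
$u_\infty$ and $u_\infty\pm\omega$, of order at most $2n+1$. It vanishes
at $u_\infty+\pi$, and to order at least $2n+1$ at $0$ and at $\pi$.

Suppose that $F_1,F_2$ are independent solutions. By \eqref{TQ}, the
function $F_1(u)F_2(u+\omega)-F_1(u+\omega)F_2(u)$ has period $\omega$.
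Modulo $\omega$ it has at most $4n+2$ poles and at least $4n+3$ zeros, so
it vanishes identically. Hence, for a generic $u_0$, some nonzero
combination $F$ of $F_1,F_2$ vanishes at both $u_0$ and $u_0+\omega$. By
\eqref{TQ} and oddness it vanishes on $\pm u_0+\omega\mathbb{Z}$.

The function $F(u)F'(u+\omega)-F'(u)F(u+\omega)$ also has period $\omega$.
Its pole has order at most $4n+2$, since the terms of order $4n+3$ cancel.
It vanishes to order at least $2n$ at $0$ and $\pi$, and at least $2$ at
$\pm u_0$. So it is zero, and $F(u+\omega)=cF(u)$ with $1+c+c^2=0$. But
$F$ is odd, which forces $c=c^{-1}$, a contradiction.
\end{proof}

The polynomial $P_n(x,z)$ in \eqref{Pn} is the solution of \eqref{TQalg}
whose coefficients are polynomials in $z$ without a common factor,
normalized by $s_n(0)=1$. For instance, $P_1=x+3$ and
$P_2=(1+z)x^2+5(1+3z)x+10$.

The other three families are specializations of a determinant of
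Izergin type. For a symmetric polynomial $G(w,w')$ put
\begin{equation}\label{defZ}
Z_G(w_1,\dots,w_{2m})=
\frac{\prod_{i,j=1}^mG(w_i,w_{m+j})}
{\prod_{1\le i<j\le m}(w_j-w_i)(w_{m+j}-w_{m+i})}\;
\det_{1\le i,j\le m}\frac1{G(w_i,w_{m+j})}.
\end{equation}
This is a polynomial in the $w_i$ and in the coefficients of $G$.
Throughout, $m=n+1$. For $p_n$ and $q_n$ we use the determinant form of
\cite{ZJ-13}, see also \cite{R-15,BH-21}. With
\[
G_1(w,w')=1-(3+y^{-2})\,ww'+(1-y^{-2})\,ww'(w+w')
\]
it reads
\begin{equation}\label{defpq}
p_n(y)=y^{n(n+1)}Z_{G_1}\Bigl(0,\dots,0,\frac y{1+y}\Bigr),\qquad
q_n(y)=y^{n(n+1)}Z_{G_1}(0,\dots,0).
\end{equation}

For the three-colour model the kernel is \cite{R-11}
\begin{multline*}
G_2(w,w')=(\zeta+2)ww'(w+w')-\zeta(w^2+w'^2)\\
-2(\zeta^2+3\zeta+1)ww'+\zeta(2\zeta+1)(w+w').
\end{multline*}
The polynomial $R_n(\zeta)$ is obtained from
\begin{equation}\label{defR}
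Z_{G_2}\Bigl(\underbrace{2\zeta+1,\dots,2\zeta+1}_{n+1},
\underbrace{\tfrac{\zeta}{\zeta+2},\dots,\tfrac{\zeta}{\zeta+2}}_{n},
\zeta\Bigr)
\end{equation}
by removing all powers of $\zeta$, $\zeta+1$, $\zeta+2$, $2\zeta+1$ and
normalizing by $R_n(0)=1$. In \cite{R-11} this is written as an
$n\times n$ determinant with entries $K(w,w',w'')/G_2(w,w')$, where
$w''=2\zeta+1$ and
\[
K=(\zeta+2)ww'w''-\zeta(ww'+ww''+w'w''+w+w'+w'')+\zeta(2\zeta+1).
\]
That form results from \eqref{defZ} by eliminating the last row and
column, because
\[
G_2(w,\zeta)G_2(w'',w')-G_2(w,w')G_2(w'',\zeta)
=\zeta(\zeta+1)(w-w'')(w'-\zeta)K.
\]

\section{The generating functions}

For the purpose of induction we allow more general shapes. Let
$\alpha_1\le\dots\le\alpha_n$ and $\beta_1\ge\dots\ge\beta_n$ be
nonnegative integers. An array of type $(\alpha,\beta)$ consists of
integers $0\le T_{k,h}\le\alpha_k$, where $1\le k\le n$ and
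$1\le h\le\beta_k$, which weakly increase in $k$ and in $h$. Ascents are
defined as before, with $T_{k,\beta_k+1}:=\alpha_k$. Put
\begin{equation}
f_k(a,b)=v^k(1+yv)^a\prod_{h=1}^{b}\Bigl(1+\frac{y_h}v\Bigr),
\end{equation}
and let $[v^j]$ denote extraction of the coefficient of $v^j$.

\begin{lemma}\label{lem-det}
The determinant $\det_{1\le k,j\le n}\Lambda_jf_k(\alpha_k,\beta_k)$ is
equal to the following sum over arrays of type $(\alpha,\beta)$:
\begin{alignat*}{2}
\textup{(a)}\quad&\sum_T\ \prod_{\textup{ascents }(k,h)}y\,y_h
&\qquad&\text{if }\Lambda_j=[v^j];\\
\textup{(b)}\quad&\sum_T y^{2\asc(T)}
&&\text{if }\Lambda_j=[v^j]-[v^{-j}];\\
\textup{(c)}\quad&\sum_T y^{2\asc(T)}(1+y^{-1})^{\con(T)}
&&\text{if }\Lambda_j=[v^j]+[v^{1-j}].
\end{alignat*}
In cases \textup{(b)} and \textup{(c)} it is assumed that
$\alpha_1\ge\beta_1$ and that all $y_h=y$, and the sums are restricted by
$T_{1,h}\ge h-1$ for $h=1,\dots,\beta_1$.
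\end{lemma}

The rows of an array can be drawn as non-crossing lattice paths, with the
ascents as turns. Determinants of this kind for paths counted by turns,
also in the presence of a diagonal wall, are known; see Krattenthaler
\cite{Kr-95,Kr-97} and the references there. We give a direct proof of the
versions we need, using row relations like those of Sch\"utz
\cite{Sch-97}.

\begin{proof}
Let $\mathbf{f}_k(a,b)$ be the row vector
$(\Lambda_jf_k(a,b))_{j=1}^n$. The definition gives
\[
f_k(a,h)=f_k(a,h-1)+y_hf_{k-1}(a,h-1),\qquad
f_{k-1}(a+1,b)-f_{k-1}(a,b)=yf_k(a,b).
\]
Hence, for any $0\le\ell\le a$,
\begin{equation}\label{step}
\mathbf{f}_k(a,h)=\mathbf{f}_k(a,h-1)
+yy_h\sum_{g=\ell}^{a-1}\mathbf{f}_k(g,h-1)
+y_h\,\mathbf{f}_{k-1}(\ell,h-1).
\end{equation}
We use induction on $h=\beta_1$. If $h=0$, the matrix is unitriangular and
both sides equal $1$. Let $h\ge1$, and let $1,\dots,r$ be the rows with
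$\beta_k=h$.

Expand the first row by \eqref{step}, taking $\ell=0$ in case (a) and
$\ell=h-1$ in cases (b) and (c). In case (a) the last term vanishes,
since $f_0(0,h-1)$ has no positive powers of $v$. In the other cases
$f_0(h-1,h-1)$ is invariant under $v\to1/v$. So the last term vanishes in
case (b), and equals $y\,\mathbf{f}_1(h-1,h-1)$ in case (c). There it
changes the weight of the term $g=h-1<\alpha_1$ from $y^2$ to
$y^2(1+y^{-1})$.

In each resulting determinant the first row is $\mathbf{f}_1(g_1,h-1)$
for some $g_1\le\alpha_1$. Expand the second row by \eqref{step} with
$\ell=g_1$. The last term is a multiple of the first row and drops out.
Continuing down to row $r$, we obtain a sum over $g_1\le\dots\le g_r$ with
$g_k\le\alpha_k$, in which every strict inequality $g_k<\alpha_k$ carries
a factor $yy_h$.

This is the sum over the last column $T_{k,h}=g_k$ of the array, with the
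required weight. The other columns form an array of type
$(\alpha',\beta')$, where
$\alpha'=(g_1,\dots,g_r,\alpha_{r+1},\dots,\alpha_n)$ and
$\beta'_k=\min(\beta_k,h-1)$, and the remaining determinant is the one for
this type. The sequence $\alpha'$ is weakly increasing, and in cases (b)
and (c) we have $\alpha'_1\ge\beta'_1$. The induction hypothesis therefore
applies.
\end{proof}

Let us apply case (a) with $\alpha_k=k$, $\beta_k=n+1-k$, $y=1$,
$y_1=\tau$ and $y_h=z$ for $h\ge2$. Writing $t$ for $v$, and
\begin{equation}\label{UV}
U(t)=t^2(1+t),\qquad V(t)=t+z,
\end{equation}
we obtain
\begin{equation}\label{Cdet}
C_n(z,\tau)=\det_{1\le k,j\le n}\,[t^{n+j+1}]\;(t+\tau)\,U^kV^{n-k}.
\end{equation}
Expansion in $\tau$ shows that $c_{n,j}$ is the minor of the
$n\times(n+1)$ matrix
\begin{equation}\label{M}
M=\bigl([t^{n+l}]\,U^kV^{n-k}\bigr)_{1\le k\le n,\ 1\le l\le n+1}
\end{equation}
obtained by deleting the column $l=n+1-j$.

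The maximal minors of $M$, taken with alternating signs, form a vector in
its kernel. This means that the polynomial $S(t)=C_n(z,-t)$ satisfies
\begin{equation}\label{kernel}
[t^{2n+1}]\;U^kV^{n-k}S=0,\qquad k=0,1,\dots,n,
\end{equation}
where the case $k=0$ holds for every $S$ of degree at most $n$.

Finally, in an array with no ascents in the first column, that column is
determined by the others. Deleting it gives
\begin{equation}\label{shift}
c_{n+1,0}(z)=C_n(z,z).
\end{equation}
There is just one array with no ascents at all, so $c_{n,0}(0)=1$.

\section{The polynomials $s_n$ and $\bar s_n$}

In the variable $\sigma=(1-zx)/(z(x-1))$ the function $X$ becomes
$\sigma^2(1+z\sigma)/(1+\sigma)$. The values $\sigma_1,\sigma_2,\sigma_3$
corresponding to a fibre $x_1=x,\ x_2,\ x_3$ are thus determined by
\begin{equation}\label{cubic}
\sigma^2(1+z\sigma)-X(1+\sigma)
=z(\sigma-\sigma_1)(\sigma-\sigma_2)(\sigma-\sigma_3),
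\end{equation}
where $X=X(x)$. It follows that
\begin{equation}\label{vieta}
\sigma_1=\frac{1-zx}{z(x-1)},\qquad
\sigma_2+\sigma_3=-\frac{x(1-z)}{z(x-1)},\qquad
\sigma_2\sigma_3=x\sigma_1,
\end{equation}
and
\begin{equation}\label{disc}
(\sigma_2-\sigma_3)^2=\frac{xD(x)}{z^2(x-1)^2},\qquad
(\sigma_1-\sigma_2)(\sigma_1-\sigma_3)=-\frac{(x-1)X'(x)}{z}.
\end{equation}
The T-Q equation is solved by an integral transform of $C_n$, of Euler
type.

\begin{proposition}
With $\sigma=\lambda\sigma_2+(1-\lambda)\sigma_3$,
\begin{equation}\label{integral}
P_n(x,z)=\frac{(2n+1)!}{(n!)^2}\;x^n\int_0^1\lambda^n(1-\lambda)^n
\Bigl(1-\frac{\sigma_1}\sigma\Bigr)^n
C_n\Bigl(z,-\frac1\sigma\Bigr)\,\dd\lambda,
\end{equation}
where the integral is taken along any path avoiding $\sigma=0$. Moreover,
$s_n=c_{n,0}$ and $\bar s_n=(2n+1)\,c_{n,n}$.
\end{proposition}

\begin{proof}
Let $z$ be regular, and let $S(t)=S_0+\dots+S_nt^n$ be any solution of
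\eqref{kernel}. Denote by $P(x)$ the right-hand side of \eqref{integral}
with $S(1/\sigma)$ in place of $C_n(z,-1/\sigma)$.

\emph{The function $P$ solves \eqref{TQalg}.} For fixed $X$ consider the
form
\begin{equation}\label{Omega}
\Omega=\biggl[\frac{X(1+\sigma)-\sigma^2(1+z\sigma)}{z\sigma}\biggr]^n
S(1/\sigma)\,\dd\sigma.
\end{equation}
Its residue at $\sigma=0$ is $z^{-n}[t^{2n+1}](XU-V)^nS$, which is zero by
\eqref{kernel}. So $\Omega=\dd\Phi$ for a Laurent polynomial
$\Phi(\sigma)$, and \eqref{cubic} gives
\begin{equation}\label{Phi}
P(x)=\frac{(2n+1)!}{(n!)^2}\;x^n\,
\frac{\Phi(\sigma_2)-\Phi(\sigma_3)}{(\sigma_2-\sigma_3)^{2n+1}}.
\end{equation}
Thus $P$ does not depend on the path. Being symmetric in $\sigma_2$ and
$\sigma_3$, it is a rational function of $x$. By \eqref{disc},
\[
\frac{\Phi(\sigma_2)-\Phi(\sigma_3)}
{(\sigma_1-\sigma_2)(\sigma_1-\sigma_3)(\sigma_2-\sigma_3)}
=\kappa\,\frac{D(x_1)^nP(x_1)}{(x_1-1)^{2n+1}X'(x_1)},
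\]
where $\kappa\ne0$ depends only on $n$ and $z$. The denominator on the
left is invariant under cyclic permutations of the fibre, and the three
numerators add up to zero. This proves \eqref{TQalg}.

\emph{The function $P$ is a polynomial.} The integral is holomorphic
wherever the $\sigma_i$ are finite and $\sigma_2\sigma_3\ne0$, including
the points where $\sigma_2=\sigma_3$. By \eqref{vieta} it remains to
examine $x=\infty,\,0,\,1,\,1/z$.

At $x=\infty$ and at $x=0$ we have $\sigma_2/\sigma_3\to-1$, and we use a
fixed path from $0$ to $1$ avoiding $\lambda=1/2$. As $x\to\infty$, we have
$\sigma_1\to-1$ and $\sigma\to\infty$ uniformly on the path, so
\begin{equation}\label{lead}
\lim_{x\to\infty}x^{-n}P(x)=S_0.
\end{equation}
As $x\to0$, we have $\sigma_1\to-1/z$ and
$\sigma^2\sim(2\lambda-1)^2x/z$. In terms of the beta function,
\begin{equation}\label{const}
P(0)=S_n\,\frac{(2n+1)!}{(n!)^2}\int_0^1
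\frac{\lambda^n(1-\lambda)^n}{(2\lambda-1)^{2n}}\,\dd\lambda
=S_n\,\frac{B(\frac12-n,n+1)}{B(\frac12,n+1)}
=(-1)^n(2n+1)S_n.
\end{equation}

At $x=1$ and at $x=1/z$ we label the roots so that
$\sigma_3/\sigma_2\to0$. We integrate from $\sigma_3$ along the circle
$|\sigma|=|\sigma_3|$ and then radially to $\sigma_2$. This path has
bounded length in the variable $\lambda$, and on it
\begin{equation}\label{bound}
|\sigma|\ge|\sigma_3|,\qquad
\Bigl|\frac\lambda\sigma\Bigr|
=\frac{|1-\sigma_3/\sigma|}{|\sigma_2-\sigma_3|}
\le\frac2{|\sigma_2-\sigma_3|}.
\end{equation}
As $x\to1$, we have $\sigma_3\to-1$ and $\sigma_1/\sigma_2\to-1$, so
$\lambda(1-\sigma_1/\sigma)$ and $S(1/\sigma)$ are bounded. As
$x\to1/z$, we have $\sigma_2\to-1/z$ and $\sigma_1/\sigma_3\to-1$, so
$1-\sigma_1/\sigma$ and $\lambda^nS(1/\sigma)$ are bounded. Hence $P$ has
no finite poles, and by \eqref{lead} its degree is at most $n$.

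\emph{The map $S\mapsto P$ is injective.} Suppose that $P=0$. Then
$\int_{\sigma_i}^{\sigma_j}\Omega=0$ for all $i,j$, identically in $X$.
Differentiating $n+1$ times in $X$, we find that
\[
g(\sigma)=\frac{(1+1/\sigma)^nS(1/\sigma)}{\dd X/\dd\sigma},
\qquad\text{where}\quad
\frac{\dd X}{\dd\sigma}
=\frac{\sigma\,\bigl(2+(1+3z)\sigma+2z\sigma^2\bigr)}{(1+\sigma)^2},
\]
is constant on the fibres. So $g$ is a rational function of $X$. It
vanishes at $\sigma=\infty$, and can have poles only at zeros of
$\dd X/\dd\sigma$. For regular $z$ these zeros are simple, so each lies in
the same fibre as a non-critical point, where $g$ is finite. Thus $g$ has
no poles, whence $g=0$ and $S=0$.

\emph{Normalization.} From now on $S(t)=C_n(z,-t)$. By injectivity and
Lemma~\ref{lem-unique}, for regular $z$ the kernel of the matrix \eqref{M}
is one-dimensional. Its maximal minors $c_{n,j}(z)$ therefore do not all
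vanish, and $P\ne0$ for every regular $z$.

By \eqref{vieta}, \eqref{disc} and \eqref{Phi}, the function $P$ is an
element of $\mathbb{Q}[z,z^{-1},x]$ divided by powers of $x$, $1-x$,
$1-zx$ and $D(x)$. Since $D(0)=4z$, expansion at $x=0$ shows that its
coefficients lie in $\mathbb{Q}[z,z^{-1}]$. Now let $z\to0$ with
$x\ne0,1$ fixed. Then $\sigma_2\to\infty$, $\sigma_3\to-1$ and
$\sigma_1/\sigma_2\to-1/x$, so \eqref{bound} shows that $P$ stays bounded.
Hence $P\in\mathbb{Q}[x,z]$.

By \eqref{lead}, the coefficient of $x^n$ is $c_{n,0}(z)$. It equals $1$
at $z=0$ and is positive at $z=1$ and $z=1/9$. The coefficients of $P$
thus have no common zero in $z$, and $P=P_n$. The last assertion follows
from \eqref{lead} and \eqref{const}.
\end{proof}

Together with \eqref{shift}, the Proposition proves \eqref{main-s}. By
dominated convergence, the limits $x\to1$ and $x\to1/z$ considered in the
proof give two further specializations with no negative terms,
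\begin{equation}
P_n(1,z)=4^ns_n(z),\qquad
z^nP_n(z^{-1},z)=\sum_{j=0}^n\frac{\binom{2n+1}{j}}{\binom nj}\,
z^jc_{n,j}(z).
\end{equation}

\section{The polynomials $p_n$, $q_n$ and $R_n$}

Both kernels of Section~2 are Bezoutians of pencils of cubics. This allows
us to rewrite \eqref{defZ} in a form to which Lemma~\ref{lem-det} applies.

\begin{lemma}\label{lem-Z}
Let $U$ be a cubic polynomial with leading coefficient $a$, let
$V(w)=w-w_0$ with $b=U(w_0)\ne0$, and let
\[
G(w,w')=\frac{U(w)V(w')-U(w')V(w)}{w-w'},\qquad
\Pi(w)=\prod_{i=1}^{2m}(w-w_i).
\]
Denote by $\mu_k(f)$ the sum of the residues of $f/(U^kV^{m-k})$ at the
zeros of $U$. Then, with a sign depending only on $m$,
\begin{equation}\label{Zres}
Z_G(w_1,\dots,w_{2m})=\pm\,(a^2b)^{m(m-1)/2}
\det_{1\le k,j\le m-1}\mu_k\bigl(w^{j-1}\Pi\bigr).
\end{equation}
\end{lemma}

\begin{proof}
We may assume that the $w_i$ are generic. Let
$\varphi_1,\dots,\varphi_{2m}$ be the polynomials
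$U^iV^{m-1-i}w^\epsilon$ with $0\le i\le m-1$ and $\epsilon=0,1$. We start
from an identity of Okada \cite{O-98}, which here takes the form
\begin{equation}\label{okada}
Z_G=\pm\frac{\det_{1\le i,l\le 2m}\varphi_l(w_i)}
{\prod_{1\le i<j\le2m}(w_j-w_i)}.
\end{equation}
To verify it, put $W_i=U(w_i)/V(w_i)$ and divide the $i$-th row by
$V(w_i)^{m-1}$. Let $N$ and $N'$ be the Vandermonde matrices of
$W_1,\dots,W_m$ and of $W_{m+1},\dots,W_{2m}$. Block elimination turns the
determinant into
\[
\pm(\det N)^2\det_{1\le i,j\le m}\bigl[(w_{m+j}-w_i)(N'N^{-1})_{ji}\bigr],
\qquad
(N'N^{-1})_{ji}=\prod_{l\le m,\ l\ne i}\frac{W_{m+j}-W_l}{W_i-W_l},
\]
and \eqref{okada} follows.

For polynomials $f_1,\dots,f_{m-1}$ of degree at most $3m-2$, let
$\mathcal{D}(f_1,\dots,f_{m-1})$ be the determinant of the coefficients of
the $3m-1$ polynomials $\varphi_l$, $f_j$. Reducing the $\varphi_l$ modulo
$\Pi$, we see that \eqref{okada} equals
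$\pm\mathcal{D}(\Pi,w\Pi,\dots,w^{m-2}\Pi)$.

Next, $\mu_k(\varphi_l)=0$ for $1\le k\le m-1$. Indeed, the function
$U^{i-k}V^{k-1-i}w^\epsilon$ is regular at the zeros of $U$ if $i\ge k$.
If $i<k$, it has no other poles and is $O(w^{-2})$ at infinity. So
$\mathcal{D}$ and $\det\mu_k(f_j)$ are both alternating multilinear forms
on the quotient by the span of the $\varphi_l$.

We evaluate them at $f_j=U^{j-1}V^{m-j}w^2$. The matrix $\mu_k(f_j)$ is
triangular, with determinant $a^{-(m-1)}$. For $\mathcal{D}$ we use the
basis $U^iw^\epsilon$, where $\epsilon=0,1,2$ and $3i+\epsilon\le3m-2$. Its
determinant with respect to the monomials is $a^{(m-1)(3m-2)/2}$. In this
basis the matrix of the $\varphi_l$, $f_j$ is block triangular. The $i$-th
diagonal block is multiplication by $V^{m-1-i}$ modulo $U$, which has
determinant $(-b/a)^{m-1-i}$. Thus
$\mathcal{D}=\pm a^{(m-1)^2}b^{m(m-1)/2}\ne0$.

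In particular, the quotient has dimension $m-1$. The two forms are
therefore proportional, with the ratio stated in \eqref{Zres}.
\end{proof}

Let us first prove \eqref{main-pq}. For $y\ne0,\pm1$ the kernel $G_1$
corresponds to
\[
U=(1-y^{-2})w^3-(3+y^{-2})w^2+\frac{1-3y^2}{1-y^2}\,w-1,\qquad V=w.
\]
We introduce a variable $v$ by
\begin{equation}
w=-\frac{L}{1-y^2},\qquad L=(1+yv)(1+y/v),\qquad
\xi=v\,\frac{1+yv}{1+y/v}.
\end{equation}
Direct expansion gives
\[
y(\xi+\xi^{-1})=L^2-(1+3y^2)L-y^2(1-3y^2)-\frac{y^2(1-y^2)^2}{L}
=-y^2(1-y^2)\,\frac UV.
\]

In both cases of \eqref{defpq} the polynomial $\Pi$ is divisible by
$w^{2m-1}$. The function whose residues define $\mu_k(w^{j-1}\Pi)$ then
has no pole at $w=0$. The sum of residues can be computed at $w=\infty$,
that is, by expansion at $v=0$. With $E=\Pi/w^{2m}$ we get
\begin{multline}\label{entry}
\mu_k(w^{j-1}\Pi)=(-1)^{m+j+k}\,y^{k+1}(1-y^2)^{k-m-j}\\
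\times[v^0]\;L^mE\,(\xi+\xi^{-1})^{-k}\,L^{j-1}(v^{-1}-v).
\end{multline}
Column operations replace $L^{j-1}(v^{-1}-v)$ by $y^{j-1}(v^{-j}-v^j)$.
The prefactors of the rows and columns multiply to
$\pm y^{m(m-1)}(1-y^2)^{-m(m-1)}$. Since $a=1-y^{-2}$ and $b=-1$, formula
\eqref{Zres} becomes
\begin{equation}\label{folded}
y^{n(n+1)}Z_{G_1}=\pm\det_{1\le k,j\le n}\,
[v^0]\;L^mE\,(\xi+\xi^{-1})^{-k}\,(v^{-j}-v^j).
\end{equation}

For $q_n$ we have $E=1$. Now $(\xi+\xi^{-1})^{-k}$ is $\xi^k$ plus higher
powers of $\xi$. Also $L^m\xi^k=O(v^{2k-m})$, so the powers with $k\ge m$
contribute nothing to any column. Row operations therefore replace
$(\xi+\xi^{-1})^{-k}$ by $\xi^k$. Since
\[
L^m\xi^k=v^k(1+yv)^{n+1+k}(1+y/v)^{n+1-k},
\]
we arrive at the determinant of Lemma~\ref{lem-det}(b) for the set
$\T_n^q$.

For $p_n$ we have
\[
E=\frac{L+y-y^2}{L}=\frac{(1+y/v)(1-\xi)}{(1-v)\,L}.
\]
Column operations replace $(v^{-j}-v^j)/(1-v)=v^{-j}+\dots+v^{j-1}$ by
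$v^{-j}+v^{j-1}$. As before, row operations replace
$(1-\xi)(\xi+\xi^{-1})^{-k}$ by $\xi^k$. Since
\[
L^{m-1}(1+y/v)\,\xi^k=v^k(1+yv)^{n+k}(1+y/v)^{n+1-k},
\]
we arrive at the determinant of Lemma~\ref{lem-det}(c) for the set
$\T_n^p$.

This proves \eqref{main-pq} up to signs independent of $y$. At $y=1$ we
have $G_1=1-4ww'$, and the Cauchy determinant gives
$Z_{G_1}=2^{n(n+1)}$. So both signs are plus.

As a check, Lemma~\ref{lem-det}(a) and \eqref{main-s} give
\[
s_N(y^2)=\det_{1\le k,j\le N-1}\,[v^{j-k}]\,(1+yv)^k(1+y/v)^{N-k}.
\]
This matrix is invariant under $(k,j)\to(N-k,N-j)$, so it splits into an
even and an odd block. One recovers in this way that
$s_{2n+1}(y^2)=p_n(y)p_n(-y)$ and that $q_n(y)$ divides $s_{2n+2}(y^2)$.
These are the factorizations through which $p_n$ and $q_n$ were introduced
in \cite{MB-10}.

We turn to \eqref{main-R}. Put
\[
z=\frac{\zeta}{(\zeta+2)(2\zeta+1)},\qquad
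\tau=\frac\zeta{2\zeta+1},\qquad w=-(2\zeta+1)\,t.
\]
Then
\[
G_2(w,w')=-(\zeta+2)(2\zeta+1)^3
\bigl[tt'(t+t')+z(t^2+t'^2)+(1+z)tt'+z(t+t')\bigr].
\]
The bracket is the kernel of Lemma~\ref{lem-Z} for the pair \eqref{UV},
with $a=1$ and $b=z^2(1-z)$. The arguments in \eqref{defR} give
$\Pi=(t+1)^{n+1}(t+z)^n(t+\tau)$, so that
\[
\mu_k(t^{j-1}\Pi)=[t^{2n+2-j}]\;(t+\tau)\,U^{n+1-k}V^{k-1}.
\]
After reversing the order of the rows and of the columns, this is the
matrix in \eqref{Cdet}. Note that
$1-z=2(\zeta+1)^2/((\zeta+2)(2\zeta+1))$. Hence \eqref{defR} equals
$C_n(z,\tau)$, up to a constant and powers of $\zeta$, $\zeta+1$,
$\zeta+2$ and $2\zeta+1$.

It remains to determine these powers. Let $c_{ij}$ be the coefficient of
$z^i\tau^j$ in $C_n$. The right-hand side of \eqref{main-R} is
\begin{equation}\label{Rsum}
2^{-\delta_n}\sum_{i,j}c_{ij}\,\zeta^{i+j}\,(\zeta+2)^{\delta_n-i}\,
(2\zeta+1)^{\delta_{n+1}-i-j}.
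\end{equation}
The $k$-th row of an array in $\T_n$ has at most $\min(k,n+1-k)$ ascents,
and at most $\min(k,n-k)$ of them lie outside the first column. Summing
over $k$ gives $i+j\le\delta_{n+1}$ and $i\le\delta_n$. The first bound is
attained by $T_{k,h}=\min(h-1,k)$, and the second is then attained by
\eqref{shift}.

So \eqref{Rsum} is a polynomial, equal to $1$ at $\zeta=0$. At each point
of the interval $-2\le\zeta\le-1/2$ it has a nonzero term, and all its
nonzero terms have the sign $(-1)^{\delta_{n+1}}$. It is therefore not
divisible by $\zeta$, $\zeta+1$, $\zeta+2$ or $2\zeta+1$, and must equal
$R_n$. This proves \eqref{main-R}.

Every term of \eqref{Rsum} has nonnegative coefficients and degree at most
$\delta_n+\delta_{n+1}$. The term $i=j=0$ has positive coefficients up to
this degree. This proves the positivity of $R_n$.

The other four families have nonnegative coefficients by \eqref{main-s}
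and \eqref{main-pq}, and we only have to exclude gaps. Given an array,
take its last row that has an ascent, and raise the initial run of equal
entries in this row to the next value in the row. The later rows are equal
to their bounds, so the result is an array of the same set, with exactly
one ascent fewer. This settles $s_n$ and $q_n$. For $\bar s_n$ we apply
the same operation to the columns $h\ge2$, which preserves the ascents in
the first column. For $p_n$ we iterate it starting from $T_{k,h}=h-1$, in
which every position is an ascent. Each array so obtained has a contact
as long as it has an ascent, so the odd powers of $y$ occur as well. The
Theorem is proved.

We end with two consequences. The first one concerns ASMs themselves.
Rosengren's evaluation $R_n(1)=2^{\delta_{n+1}}A(n+1)$, see \cite{R-11},
together with \eqref{main-R} gives
\begin{equation}
A(n+1)=(3/2)^{n(n+1)/2}\;C_n(1/9,\,1/3).
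\end{equation}

The second one concerns the irreducible $\mathfrak{sl}_n$-module $V(\rho)$
whose highest weight is the sum of the fundamental weights. The $r$-th
term of its PBW filtration is spanned by products of at most $r$ elements
of $\mathfrak{sl}_n$ applied to the highest weight vector. Consider
nonnegative integers $e_{i,j}$, $1\le i\le j\le n-1$, and paths in this
triangle of indices with steps $(1,0)$ and $(0,1)$. We call $(e_{i,j})$
\emph{admissible} if, for all $k\le l$, its sum along every path from
$(k,k)$ to $(l,l)$ is at most $l-k+1$. Feigin, Fourier and Littelmann
\cite{FFL-11} proved that the associated graded space
$\operatorname{gr}V(\rho)$ has a basis indexed by the admissible
collections, with degree $\sum e_{i,j}$.

\begin{corollary}
For $n\ge2$, the Hilbert series of $\operatorname{gr}V(\rho)$ is
$s_n(z)$. Equivalently, if $0<z<1$ and the $e_{i,j}$ are independent, each
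taking the value $r$ with probability $(1-z)z^r$, then they are admissible
with probability $(1-z)^{n(n-1)/2}s_n(z)$.
\end{corollary}

\begin{proof}
We pass through Gelfand--Tsetlin patterns and use the transfer map, as in
\cite{ABS-11}. For $T\in\T_{n-1}$ and $1\le i\le j\le n-1$ put
$g_{i,j}=\#\{k\le j:T_{k,n-j}<i\}$. This is a bijection onto the
collections that weakly increase in $i$ and $j$ and satisfy
$i-1\le g_{i,j}\le j$. With $g_{0,j}=0$ and $g_{i,i-1}=i-1$, let
\[
e_{i,j}=g_{i,j}-\max(g_{i-1,j},\,g_{i,j-1}).
\]
This is the number of ascents in column $n-j$ at entries equal to $i-1$,
so $\sum e_{i,j}=\asc(T)$. Conversely, $g_{i,j}$ is the maximum, over $k$
and over paths from $(k,k)$ to $(i,j)$, of $k-1$ plus the sum of $e$ along
the path. The bounds $g_{i,j}\le j$ reduce to $g_{l,l}\le l$, which is
admissibility. The claim now follows from \eqref{main-s}.
\end{proof}

In particular, this Hilbert series and this last passage probability can
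be computed from the Painlev\'e VI recurrence for $s_n$ of
\cite{BM-06,R-15}.

\begin{thebibliography}{99}

\bibitem{MRR-83}
W. H. Mills, D. P. Robbins and H. Rumsey,
\emph{Alternating sign matrices and descending plane partitions},
J. Combin. Theory Ser. A \textbf{34} (1983), 340--359.

\bibitem{Z-96}
D. Zeilberger,
\emph{Proof of the alternating sign matrix conjecture},
Electron. J. Combin. \textbf{3}(2) (1996), R13.

\bibitem{Ku-96}
G. Kuperberg,
\emph{Another proof of the alternating-sign matrix conjecture},
Internat. Math. Res. Notices (1996), 139--150.

\bibitem{S-01}
Yu. G. Stroganov,
\emph{The importance of being odd},
J. Phys. A \textbf{34} (2001), L179--L185.

\bibitem{S-02}
Yu. G. Stroganov,
\emph{A new way to deal with Izergin--Korepin determinant at root of
unity}, arXiv:math-ph/0204042.

\bibitem{S-03}
Yu. G. Stroganov,
\emph{3-enumerated alternating sign matrices}, arXiv:math-ph/0304004.

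\bibitem{CP-05}
F. Colomo and A. G. Pronko,
\emph{On the refined $3$-enumeration of alternating sign matrices},
Adv. Appl. Math. \textbf{34} (2005), 798--811.

\bibitem{BM-05}
V. V. Bazhanov and V. V. Mangazeev,
\emph{Eight-vertex model and non-stationary Lam\'e equation},
J. Phys. A \textbf{38} (2005), L145--L153.

\bibitem{BM-06}
V. V. Bazhanov and V. V. Mangazeev,
\emph{The eight-vertex model and Painlev\'e VI},
J. Phys. A \textbf{39} (2006), 12235--12243.

\bibitem{MB-10}
V. V. Mangazeev and V. V. Bazhanov,
\emph{The eight-vertex model and Painlev\'e VI equation II: eigenvector
results}, J. Phys. A \textbf{43} (2010), 085206.

\bibitem{RS-10}
A. V. Razumov and Yu. G. Stroganov,
\emph{A possible combinatorial point for the XYZ spin chain},
Theor. Math. Phys. \textbf{164} (2010), 977--991.

\bibitem{ZJ-13}
P. Zinn-Justin,
\emph{Sum rule for the eight-vertex model on its combinatorial line},
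in: Symmetries, Integrable Systems and Representations,
Springer Proc. Math. Stat. \textbf{40} (2013), 599--637.

\bibitem{BH-21}
S. Brasseur and C. Hagendorf,
\emph{Sum rules for the supersymmetric eight-vertex model},
J. Stat. Mech. (2021), 023102.

\bibitem{R-11}
H. Rosengren,
\emph{The three-colour model with domain wall boundary conditions},
Adv. Appl. Math. \textbf{46} (2011), 481--535.

\bibitem{R-15}
H. Rosengren,
\emph{Special polynomials related to the supersymmetric eight-vertex
model: a summary}, Commun. Math. Phys. \textbf{340} (2015), 1143--1170.

\bibitem{H-20}
L. Hietala,
\emph{A combinatorial description of certain polynomials related to the
XYZ spin chain}, SIGMA \textbf{16} (2020), 101.

\bibitem{H-22}
L. Hietala,
\emph{A combinatorial description of certain polynomials related to the
XYZ spin chain. II. The polynomials $p_n$}, SIGMA \textbf{18} (2022), 036.

\bibitem{Kr-95}
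C. Krattenthaler,
\emph{Counting nonintersecting lattice paths with turns},
S\'em. Lothar. Combin. \textbf{34} (1995), B34i.

\bibitem{Kr-97}
C. Krattenthaler,
\emph{The enumeration of lattice paths with respect to their number of
turns}, in: Advances in Combinatorial Methods and Applications to
Probability and Statistics, Birkh\"auser, Boston, 1997, 29--58.

\bibitem{Sch-97}
G. M. Sch\"utz,
\emph{Exact solution of the master equation for the asymmetric exclusion
process}, J. Stat. Phys. \textbf{88} (1997), 427--445.

\bibitem{O-98}
S. Okada,
\emph{Applications of minor summation formulas to rectangular-shaped
representations of classical groups},
J. Algebra \textbf{205} (1998), 337--367.

\bibitem{FFL-11}
E. Feigin, G. Fourier and P. Littelmann,
\emph{PBW filtration and bases for irreducible modules in type $A_n$},
Transform. Groups \textbf{16} (2011), 71--89.

\bibitem{ABS-11}
F. Ardila, T. Bliem and D. Salazar,
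\emph{Gelfand--Tsetlin polytopes and Feigin--Fourier--Littelmann--Vinberg
polytopes as marked poset polytopes},
J. Combin. Theory Ser. A \textbf{118} (2011), 2454--2462.

\end{thebibliography}

\end{document}
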